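# A SPLITTING CONSTRUCTION FOR UNKNOWN QUANTUM CHANNELS WITH APPLICATIONS IN PERFECT SAMPLING

Claude

*Autonomous unpublished manuscript*

Let $\Phi$ be a quantum channel on $\mathbb C^d$ with a unique stationary state $\rho$, and suppose that $\Phi$ is available only as a black box. We show that $\rho$ can be prepared exactly, with no prior information about $\Phi$, using an expected number of calls that is linear in the mixing time and polynomial in $d$. This is the quantum counterpart of the theorems of Lovász and Winkler and of Propp and Wilson on unknown Markov chains. In place of coupling, we use the mixture representation of Hobert and Robert [*Ann. Appl. Probab.* **14** (2004) 1295–1305], together with a measurement that makes an unknown channel regenerate exactly. The dependence on the mixing time is optimal and, in contrast with the classical case, no perfect sampler can be interruptible. When bounds on the mixing time and on the least eigenvalue of $\rho$ are given, the cost falls to the mixing bound times a logarithm.

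**1. Representing $\rho$ as a mixture.** Let $\Phi$ be a *channel* on $\mathbb C^d$, $d\ge2$, that is, a map on $d\times d$ matrices of the form $\Phi(X)=\sum_iK_iXK_i^*$, where the *Kraus operators* $K_i$ satisfy $\sum_iK_i^*K_i=I$. A *state* is a positive semidefinite matrix of trace one. Our only standing assumption is that exactly one state $\rho$ satisfies $\Phi(\rho)=\rho$. In particular, $\rho$ may be singular and $\Phi$ may be periodic.

Write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_1$ for the trace norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. The matrix units are $E_{xy}$, and constants implied by $O(\cdot)$ are absolute. For a channel $\Theta$, put

$$\kappa(\Theta)=\sup\{\|\Theta(X)\|_1:\ \operatorname{tr}X=0,\ \|X\|_1\le1\}.$$

This coefficient is submultiplicative and at most one. With $\bar\Phi=(\mathrm{id}+\Phi)/2$, define the *mixing time*

$$\tau=\min\{t\ge1:\kappa(\bar\Phi^t)\le1/2\}.$$

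The fixed points of a channel are spanned by its stationary states [Wolf (2012), Chapter 6]. Hence $\bar\Phi$ has spectral radius less than one on the traceless matrices, and $\tau<\infty$.

A *sampler* is an adaptive procedure that may introduce auxiliary registers, perform quantum operations and measurements that do not depend on $\Phi$, and *call* $\Phi$ on any $d$-dimensional register. It is *perfect* for $\Phi$ if it halts almost surely and returns a register whose state, averaged over the measurement outcomes, is exactly $\rho$. Independent runs then give independent copies of $\rho$. Cost always means the number of calls; the other operations are taken to be exact and are not counted. The problem is whether one sampler can be perfect for every $\Phi$.

For an unknown irreducible Markov chain on $d$ states, Asmussen, Glynn and Thorisson (1992) showed that the answer is yes. Aldous (1995) gave an efficient approximate method, Lovász and Winkler (1995) gave an exact method whose cost is polynomial in the hitting time, and Propp and Wilson (1998) gave faster ones, based on coupling from the past and on random trees. The closest quantum result is due to França (2018), who adapted coupling from the past to Gibbs states. His algorithm requires phase estimation for the Hamiltonian, and a channel whose transition probabilities between eigenstates depend only on their energies, so that a classical chain can be observed. To our knowledge the general problem has remained open, even for $d=2$. There is in general no known basis in which to follow trajectories, and the current state can be neither copied nor inspected without disturbing it.

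We therefore start from a representation that needs no coupling. Suppose that a channel $\Psi$ with $\Psi(\rho)=\rho$ can be written as

$$\Psi(X)=\varepsilon\operatorname{tr}(X)\,\nu+(1-\varepsilon)R(X),\tag{1}$$

where $\nu$ is a state and $R$ is a channel. This is the quantum form of Doeblin's minorization condition.

PROPOSITION 1. *If* (1) *holds with $\varepsilon>0$, then*

$$\rho=\sum_{t=1}^\infty\varepsilon(1-\varepsilon)^{t-1}R^{t-1}(\nu).\tag{2}$$

PROOF. Iterate the identity $\rho=\varepsilon\nu+(1-\varepsilon)R(\rho)$. After $t$ steps the remainder has trace norm $(1-\varepsilon)^t$. $\square$

For Markov chains, (2) is the uniformly ergodic case of the representation of Hobert and Robert (2004). That case is due to Breyer and Roberts (2001), and it underlies the algorithms of Murdoch and Green (1998) and Wilson (2000). We take three observations from Hobert and Robert. The formula involves no coupling. The index $t$ can be drawn without knowing $\varepsilon$. Finally, once $t$ is drawn, the corresponding component may be produced by accept-reject. The last point matters most here, since it allows us to use measurements that destroy the state when they fail.

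Section 2 shows how to draw from (2) when the two terms of (1) can be told apart by a measurement. Section 3 constructs such a measurement for an unknown channel. This gives our main result, Theorem 2: a single sampler is perfect for every $\Phi$, at expected cost $O(\tau d^{32}\log d)$. Section 4 gives two limits on perfect samplers, and Section 5 treats channels that are known to mix rapidly.

**2. The case where a splitting is given: drawing from the mixture.** For a $d\times d$ matrix $K$, let $\operatorname{vec}K=\sum_{x,y}K_{xy}\,e_x\otimes e_y$. The *Choi state* of a channel $\Theta$ with Kraus operators $K_i$ is

$$J(\Theta)=\frac1d\sum_{x,y}\Theta(E_{xy})\otimes E_{xy}=\frac1d\sum_i(\operatorname{vec}K_i)(\operatorname{vec}K_i)^*.$$

It is prepared by applying $\Theta$ to half of a maximally entangled pair. The map $J$ is an affine bijection from the channels onto the states whose second marginal is $I/d$. The channel $X\mapsto\operatorname{tr}(X)\nu$ has Choi state $\nu\otimes I/d$.

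A *splitting* is a procedure that returns a bit $\delta$ and a register $\mathbb C^d\otimes\mathbb C^d$ such that, for some decomposition (1) with $0\le\varepsilon\le1/2$:

- $\Pr(\delta=1)=\varepsilon$;
- given $\delta=1$, the state of the register is $\nu\otimes I/d$;
- given $\delta=0$, it is $J(R)$.

All other information produced by the procedure is discarded. The user need not know $\varepsilon$, $\nu$, $R$ or $\Psi$. The bit plays the part of the regeneration indicator of Athreya and Ney (1978) and Nummelin (1978).

A splitting supplies copies of $\nu$ and of $J(R)$. Turning these into $R^{t-1}(\nu)$ requires two tools, which are used again in Section 3. Put $D=d^2$ and $N=d^4$. A *purification* of a state $J$ on $\mathbb C^D$ is a unit vector $\psi\in\mathbb C^D\otimes\mathbb C^D=\mathbb C^N$ such that $\psi\psi^*$ has first marginal $J$. The first tool is due to Tang, Wright and Zhandry (2025), and the short proof is that of Girardi, Mele and Lami (2025).

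LEMMA 1. *For each $M$ there is a channel that maps $J^{\otimes M}$ to $\mathrm E[(\psi\psi^*)^{\otimes M}]$ for every state $J$ on $\mathbb C^D$, where $\psi$ is a random purification of $J$.*

PROOF. Let $\Gamma_U=\sum_{a=1}^De_a\otimes Ue_a$, with $U$ a Haar unitary, and let $\Pi=\mathrm E[(\Gamma_U\Gamma_U^*)^{\otimes M}]$. Tracing out the second factors of $\Pi$ gives the identity, so $X\mapsto\Pi^{1/2}(X\otimes I)\Pi^{1/2}$ is a channel. By Haar invariance, $\Pi$ commutes with $W^{\otimes M}\otimes I$ for every unitary $W$. This is a polynomial identity in the entries of $W$, so it holds for all matrices. Taking $W=J^{1/2}$ gives the claim with $\psi=(J^{1/2}\otimes I)\Gamma_U$. $\square$

By linearity, we may argue as if we held $M$ copies of one unknown vector $\psi$. Given an integer $k\ge1$ and a radius $r\in(0,1]$, set

$$n=k+\lceil(N+k)/r^2\rceil.\tag{3}$$

ALGORITHM I.

1. Use Lemma 1 to turn $(8N+2)n$ copies of $J(\Theta)$ into copies of a purification $\psi$.
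2. Measure $m=8Nn$ of them with the measurement $\binom{m+N-1}{m}(\varphi\varphi^*)^{\otimes m}d\varphi$, where $d\varphi$ is the uniform distribution on unit vectors. Record the outcome $\varphi$ and keep the other $2n$ copies.

The measurement is that of Hayashi (1998). The overlap $c=\langle\varphi,\psi\rangle$ is almost surely nonzero, and $\mathrm E(|c|^2\mid\psi)=(m+1)/(m+N)$. The phase of $\psi$ is immaterial, so in the analysis we take $c>0$ and write

$$\psi=c(\varphi+\zeta),\qquad\zeta\perp\varphi.$$

Let $G$ be the event that $1-c^2\le1/(4n)$. By Markov's inequality, $\Pr(G)\ge1/2$. On $G$,

$$c^{2n}\ge3/4\quad\text{and}\quad\|\zeta\|^2=c^{-2}-1\le r^2.\tag{4}$$

The second tool evaluates polynomials at the unknown point $\zeta$. Throughout, polynomials involve no complex conjugates of the variables. That postselection produces polynomials in unknown amplitudes is familiar from quantum Bernoulli factories [Jiang, Zhang and Sun (2018)]. We need a version that controls the probability of success.

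LEMMA 2. *Let $f$ be a polynomial of degree at most $k$ on $\varphi^\perp$, whose values are linear maps $H\to H'$ between finite-dimensional Hilbert spaces. Put $\|f\|_r=\sup_{\|z\|\le r}\|f(z)\|$. There is a linear map $F:H\otimes(\mathbb C^N)^{\otimes n}\to H'$ with $\|F\|\le\|f\|_r$ such that*

$$F\big(\xi\otimes(\varphi+z)^{\otimes n}\big)=f(z)\xi\qquad\text{for all }\xi\in H,\ z\in\varphi^\perp.$$

PROOF. Choose an orthonormal basis of $\varphi^\perp$ and write $f(z)=\sum_\alpha f_\alpha z^\alpha$. Let $s_\alpha$ be the normalized symmetric tensor with $\alpha_i$ factors equal to the $i$th basis vector and $n-|\alpha|$ factors equal to $\varphi$. These tensors are orthonormal, and

$$\langle s_\alpha,(\varphi+z)^{\otimes n}\rangle=m_\alpha^{1/2}z^\alpha,\qquad m_\alpha=\frac{n!}{\alpha!\,(n-|\alpha|)!}.$$

Thus $F=\sum_\alpha m_\alpha^{-1/2}f_\alpha\otimes s_\alpha^*$ has the required action.

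Now let $z$ be uniform on the sphere of radius $r$ in $\varphi^\perp$. Distinct monomials are then orthogonal. For $|\alpha|=j\le k$, (3) gives

$$\mathrm E|z^\alpha|^2=\frac{r^{2j}\alpha!\,(N-2)!}{(N-2+j)!}\ge\frac{r^{2j}\alpha!}{(N+k)^j}\ge\frac{\alpha!}{(n-k)^j}\ge\frac1{m_\alpha}.$$

Hence, for $v\in H'$,

$$\|F^*v\|^2=\sum_\alpha\frac{\|f_\alpha^*v\|^2}{m_\alpha}\le\mathrm E\|f(z)^*v\|^2\le\|f\|_r^2\|v\|^2.\qquad\square$$

To *apply $f$* to a register $H$ means to perform, on that register and $n$ copies of $\psi$, a two-outcome measurement whose success operator is the contraction $F/\|f\|_r$. If $f=0$, we declare failure. This requires knowledge of $\varphi$ and $f$ only. On success, a unit vector $\xi$ becomes

$$c^nf(\zeta)\xi/\|f\|_r,\tag{5}$$

and the squared norm of this vector is the probability of success. Formula (5) holds whether or not $G$ occurs. This is why a poor estimate $\varphi$ will affect the cost of our algorithms but not their exactness.

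Every $u\in\mathbb C^N$ can be written uniquely as $u=d^{-1/2}\sum_{i=1}^D\operatorname{vec}K_i[u]\otimes e_i$. Let $V[u]$ be the $dD\times d$ matrix obtained by stacking the blocks $K_i[u]$, so that $\|V[u]\|\le\sqrt d\,\|u\|$. Since $\psi$ purifies $J(\Theta)$, the $K_i[\psi]$ are Kraus operators for $\Theta$, and $V=V[\psi]$ is an isometry. Put

$$K_i(z)=K_i[\varphi+z],\qquad V_z=V[\varphi+z].$$

For a word $w=(i_1,\dots,i_j)$ in the letters $1,\dots,D$, let $K_w=K_{i_j}\cdots K_{i_1}$; the empty word gives $I$. Then the matrices $c^jK_w(\zeta)$, $|w|=j$, are Kraus operators for $\Theta^j$. By induction on $j$,

$$\sum_{|w|=j}K_w(z)^*K_w(z)\le\|V_z\|^{2j}I.\tag{6}$$

On $G$, if $\|z\|\le r$, then $\|\varphi+z-\psi\|\le\|z-\zeta\|+c^{-1}-1\le3r$, and so

$$\|V_z-V\|\le3r\sqrt d.\tag{7}$$

LEMMA 3. *Let $R$ be an unknown channel, $\nu$ an unknown state and $s\ge1$. Using one copy of $\nu$ and $O(d^9s^2+d^5s^3)$ copies of $J(R)$, one can run a trial that succeeds with probability at least $1/20$ and, on success, returns exactly $R^s(\nu)$.*

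PROOF. Run Algorithm I with $\Theta=R$, $k=s$ and $r=1/(3s\sqrt d)$. This uses the stated number of copies. Apply $f(z)=\sum_{|w|=s}K_w(z)\otimes e_w$ to the copy of $\nu$, where the $e_w$ are orthonormal, and discard the register that holds $w$. Since $c^sf(\zeta)$ is an isometry whose blocks are Kraus operators for $R^s$, the state on success is $R^s(\nu)$.

On $G$, (6) and (7) give $\|f\|_r\le(1+1/s)^s\le e$. By (4) and (5), the probability of success is at least $\frac12\cdot\frac34e^{-2}>1/20$. $\square$

Port-based teleportation [Ishizaka and Hiroshima (2009)] is an earlier way of running a channel from copies of its Choi state. We can now draw from (2).

ALGORITHM II.

1. Run the splitting until $\delta=1$. Let $T$ be the number of runs, and discard the registers.
2. If $T=1$, return a fresh copy of $\nu$. Otherwise, keeping $T$ fixed, repeat the trial of Lemma 3 with $s=T-1$ until it succeeds, and return its output. All copies of $\nu$ and $J(R)$ come from fresh runs of the splitting.

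COROLLARY 1. *If $\varepsilon>0$, Algorithm II returns exactly $\rho$. The expected number of runs of the splitting is $O(d^9\varepsilon^{-2}+d^5\varepsilon^{-3})$.*

PROOF. The variable $T$ is geometric with parameter $\varepsilon$, and given $T$ the output is $R^{T-1}(\nu)$. Exactness follows from (2). On average, a copy of $\nu$ takes $1/\varepsilon$ runs, a copy of $J(R)$ takes at most two, and at most 20 trials are needed. Finally, $\mathrm ET^j\le j!\,\varepsilon^{-j}$. $\square$

**3. The case where nothing is known: constructing a splitting.** A channel that nearly forgets its input passes that input, nearly intact, to its environment [Kretschmann, Schlingemann and Werner (2008)]. Lemma 1 gives us access to an environment. We shall measure it so that, on one outcome, the input is recovered exactly. On that outcome the output is independent of the input, which is a regeneration. The measurement comes from the Cayley–Hamilton theorem.

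Let $\Theta$ be a channel with $\Theta(\rho)=\rho$, and fix

$$\gamma=\frac1{100d^3},\qquad r=\frac{\gamma}{3\sqrt d},\qquad k=d^3.\tag{8}$$

Given the outcome $\varphi$ of Algorithm I, define the following polynomials in $z\in\varphi^\perp$:

$$\Delta(z)=\det(V_0^*V_z),\qquad L(z)=\operatorname{adj}(V_0^*V_z)\,V_0^*,$$

where adj denotes the adjugate. View $L(z)$ as a row of $d\times d$ blocks $L_1(z),\dots,L_D(z)$, and put

$$S_z(X)=\sum_iK_i(z)XL_i(z).$$

Since $\sum_iL_i(z)K_i(z)=\Delta(z)I$, we have $\operatorname{tr}S_z(X)=\Delta(z)\operatorname{tr}X$. Thus $S_z$ preserves the $(D-1)$-dimensional space of traceless matrices. Let $q_z(x)=\sum_{j<D}q_j(z)x^j$ be its characteristic polynomial on that space.

By the Cayley–Hamilton theorem, $q_z(S_z)$ annihilates every traceless matrix. Write $L_w=L_{i_1}\cdots L_{i_j}$ and $B_z=q_z(S_z)(I/d)$. Then, for all $X$ and all $z$,

$$\sum_{|w|<D}q_{|w|}(z)K_w(z)XL_w(z)=\operatorname{tr}(X)B_z,\qquad\operatorname{tr}B_z=q_z(\Delta(z)).\tag{9}$$

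Let $\mathcal W$ be the *word register*, with orthonormal basis $\{e_w:|w|<D\}$. Define a vector $f(z)\in\mathbb C^d\otimes\mathbb C^d\otimes\mathcal W$ and a linear map $g(z):\mathcal W\to\mathbb C^d\otimes\mathbb C^d$ by

$$f(z)=\sum_{|w|<D}\operatorname{vec}K_w(z)\otimes e_w,\qquad g(z)e_w=q_{|w|}(z)\operatorname{vec}L_w(z).$$

The degrees of $L$, $S_z$ and $q_j$ are at most $d-1$, $d$ and $d(D-1-j)$, respectively. Hence $f$ and $g$ have degree at most $k$.

ALGORITHM III.

1. Run Algorithm I with the parameters (8).
2. Apply $f$ to the trivial register $\mathbb C$, using $n$ copies of $\psi$. On failure, return to step 1.
3. Apply $g$ to the word register, using the other $n$ copies, and toss a fair coin. Set $\delta=1$ if the application succeeds and the coin shows heads, and $\delta=0$ otherwise.
4. Return $\delta$ and the first two factors produced in step 2.

THEOREM 1. *For every channel $\Theta$ with $\Theta(\rho)=\rho$, Algorithm III is a splitting, and its expected number of calls to $\Theta$ is $O(d^{15})$. If $\kappa(\Theta)\le\gamma$, then $\varepsilon\ge1/(120d^4)$.*

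PROOF. We begin with the cost. Each pass through step 1 makes $(8N+2)n=O(d^{15})$ calls. On $G$, (6) and (7) give

$$d^3\le\|f(\zeta)\|^2\le\|f\|_r^2\le d^3(1+\gamma)^{2D}\le2d^3.\tag{10}$$

So in each pass, the probability that $G$ occurs and step 2 succeeds is at least $\frac12\cdot\frac34\cdot\frac12=\frac3{16}$. The expected number of passes is therefore at most $16/3$, and $G$ occurs in the last pass with probability at least $3/16$.

Next we show that the algorithm is a splitting. Condition on $(\psi,\varphi)$ in the last pass. After step 2 the state is $f(\zeta)/\|f(\zeta)\|$. Its marginal on the first two factors is

$$J\Big(\sum_{j<D}a_j\Theta^j\Big),\qquad a_j=\frac{c^{-2j}}{\sum_{i<D}c^{-2i}}.$$

Step 3 acts on other registers, so it leaves this marginal unchanged on average over its outcomes. Averaging also over $(\psi,\varphi)$, the returned state is $J(\Psi)$, where $\Psi$ is a convex combination of powers of $\Theta$. In particular, $\Psi(\rho)=\rho$.

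When step 3 succeeds, the resulting vector is a multiple of $(I\otimes g(\zeta))f(\zeta)\in(\mathbb C^d)^{\otimes4}$. By (9) with $X=E_{yu}$, the $(x,y,u,v)$ coordinate of the latter vector is

$$\sum_{|w|<D}q_{|w|}(\zeta)\,K_w(\zeta)_{xy}\,L_w(\zeta)_{uv}=\mathbf 1\{y=u\}\,(B_\zeta)_{xv}.\tag{11}$$

Tracing out the last two factors leaves $B_\zeta B_\zeta^*\otimes I$. This holds for every $(\psi,\varphi)$. After averaging, the part of $J(\Psi)$ that belongs to $\delta=1$ is therefore $\varepsilon\,\nu\otimes I/d$ for some state $\nu$, and the coin ensures that $\varepsilon\le1/2$.

The part that belongs to $\delta=0$ is positive semidefinite and, by subtraction, has second marginal $(1-\varepsilon)I/d$. It thus equals $(1-\varepsilon)J(R)$ for a channel $R$, and (1) follows.

It remains to bound $\varepsilon$ from below when $\kappa(\Theta)\le\gamma$. Work on $G$ and let $\|z\|\le r$. By (7), $\|V_z-V\|\le\gamma$ and $\|V_0-V\|\le\gamma$, so $\|V_0^*V_z-I\|\le3\gamma$. Hence

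$$(1-3\gamma)^d\le|\Delta(z)|\le(1+3\gamma)^d.$$

Moreover, $\tilde L=L(z)/\Delta(z)=(V_0^*V_z)^{-1}V_0^*$ satisfies

$$\|\tilde L-V^*\|\le\frac{3\gamma(1+\gamma)}{1-3\gamma}+\gamma\le5\gamma.$$

Put $\tilde S=S_z/\Delta(z)$. The matrices $\tilde S(X)$ and $\Theta(X)$ are partial traces of $V_zX\tilde L$ and $VXV^*$, and the partial trace contracts the trace norm. Therefore $\|\tilde S(X)-\Theta(X)\|_1\le7\gamma\|X\|_1$. It follows that the eigenvalues $\mu_1,\dots,\mu_{D-1}$ of $\tilde S$ on the traceless matrices have modulus at most $8\gamma$.

Write $\prod_i(x-\mu_i)=\sum_j\tilde q_jx^j$. Then $\sum_j|\tilde q_j|\le(1+8\gamma)^D$ and

$$g(z)e_w=\Delta(z)^{D-1}\,\tilde q_{|w|}\operatorname{vec}\tilde L_w.$$

As in (6), $\sum_{|w|=j}\tilde L_w\tilde L_w^*\le\|\tilde L\|^{2j}I$. Bounding the operator norm of $g(z)$ by its Hilbert–Schmidt norm, we obtain

$$\|g\|_r^2\le d\,(1+3\gamma)^{2d^3}(1+8\gamma)^{2D}(1+5\gamma)^{2D}\le2d.$$

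On the other hand, (11), the Cauchy–Schwarz inequality and (9) give

$$\|(I\otimes g(\zeta))f(\zeta)\|^2=d\|B_\zeta\|_2^2\ge|\operatorname{tr}B_\zeta|^2\ge(1-3\gamma)^{2d^3}(1-8\gamma)^{2D}\ge\tfrac12.$$

By (4), (5) and (10), on $G$ the application of $g$ succeeds with probability at least

$$\frac34\cdot\frac{1/2}{2d\cdot2d^3}=\frac3{32d^4}.$$

Thus $\varepsilon\ge\frac3{16}\cdot\frac12\cdot\frac3{32d^4}>1/(120d^4)$. $\square$

Because Algorithm III is a splitting whether or not $\Theta$ has mixed, we can search for a good power of $\bar\Phi$ without risk of bias. The only danger is the cost of settling on a power for which $\varepsilon$ is tiny. Waiting for three regenerations offsets the factor $\varepsilon^{-3}$ in Corollary 1.

ALGORITHM IV. For $i=0,1,2,\dots$:

1. Run Algorithm III with $\Theta=\bar\Phi^{2^i}$, independently, $\ell=1200d^4$ times.
2. If at least three runs have $\delta=1$, run Algorithm II afresh with this splitting, return its output and halt.

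THEOREM 2. *Algorithm IV, which depends only on $d$, is a perfect sampler for every channel $\Phi$ on $\mathbb C^d$ that has a unique stationary state. Its expected number of calls to $\Phi$ is $O(\tau d^{32}\log d)$.*

PROOF. Let $\varepsilon_i$ be the value of $\varepsilon$ at stage $i$. Almost surely, a stage is selected only if $\varepsilon_i>0$. The runs used by Algorithm II are independent of the selection. By Corollary 1, the output given the selected stage is exactly $\rho$.

If stage $i$ is reached, it is selected with probability at most $\min\{1,(\ell\varepsilon_i)^3\}$, which is bounded by both $(\ell\varepsilon_i)^2$ and $(\ell\varepsilon_i)^3$. By Corollary 1, the expected number of runs of Algorithm III at that stage is at most

$$\ell+O(d^9\ell^2+d^5\ell^3)=O(d^{17}).$$

One use of $\bar\Phi^{2^i}$ takes at most $2^i$ calls to $\Phi$. By Theorem 1 and Wald's identity, stage $i$, if reached, has expected cost $O(2^id^{32})$.

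Let $i_0$ be the least $i$ with $2^i\ge\tau\lceil\log_2(1/\gamma)\rceil$. For $i\ge i_0$ we have $\kappa(\bar\Phi^{2^i})\le\gamma$, so $\varepsilon_i\ge1/(120d^4)$. Dividing the $\ell$ runs into three equal groups shows that such a stage is passed over with probability at most $3e^{-10/3}<1/4$. Hence the algorithm halts almost surely, and its expected cost is

$$O(d^{32})\Big(\sum_{i<i_0}2^i+\sum_{j\ge0}2^{i_0+j}4^{-j}\Big)=O(\tau d^{32}\log d).\qquad\square$$

REMARK 1. If $\rho$ is pure, then almost every run returns this unknown pure state exactly. No method that computes a classical description of a state and then prepares it can do so. Indeed, for the channel $X\mapsto\operatorname{tr}(X)vv^*$ the description would have to be $vv^*$ almost surely. This channel is a component, of weight $1/d$, of the channel $X\mapsto\operatorname{tr}(X)I/d$. Under the latter, the description would then equal $vv^*$ with positive probability for every unit vector $v$, which is impossible. So Theorem 2 cannot be obtained from tomography followed by a classical algorithm.

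**4. Two limits on perfect sampling.** We have made no attempt to optimize the exponent 32, and we do not know its best value. However, the factor $\tau$ and some power of $d$ are both necessary. The obstruction is the familiar classical one of a hidden trap.

PROPOSITION 2. *Suppose that a sampler is perfect for every channel on $\mathbb C^d$ with a unique stationary state. Then there are such channels, with $\tau$ arbitrarily large, on which its expected cost is at least $(d-1)\tau/3$.*

PROOF. Let $\Phi$ measure its input in the standard basis and then move the result to state 1 with probability $\eta$, leaving it unchanged otherwise. Here $\rho=E_{11}$ and $\kappa(\bar\Phi^t)=(1-\eta/2)^t$. Thus $\tau\le3/\eta$, and $\tau\to\infty$ as $\eta\to0$. Let $M_y$ be the expected number of calls in which the measurement gives $y$. We may assume that these numbers are finite.

For $y\ne1$, modify $\Phi$ so that $y$ is absorbing and 1 moves to $y$ with probability $\beta>0$. The unique stationary state is now $E_{yy}$. The runs on the two channels can be coupled to agree except with probability at most $\eta M_y+\beta M_1$. Their outputs are orthogonal, so $\eta M_y+\beta M_1\ge1$. Let $\beta\to0$ and sum over $y$. $\square$

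The second limit has no classical counterpart. Let $\Lambda_n(\Phi)$ be the unnormalized output state of a sampler on the event that it halts within $n$ calls. Following Fill (1998), call a perfect sampler *interruptible* if $\Lambda_n(\Phi)$ is a multiple of $\rho$ for every $n$, so that abandoning long runs causes no bias.

For classical chains, the Markov chain tree theorem [see Anantharam and Tsoucas (1989)] provides such a sampler. Choose a root uniformly and draw one transition from every other state. Return the root if these transitions form a tree directed toward it, and start again otherwise.

PROPOSITION 3. *For $d\ge2$, no sampler is perfect and interruptible for all channels on $\mathbb C^d$ with positive definite Choi state.*

PROOF. Suppose that one exists. Fix a channel $\Phi'$ in this class and an $n$ with $\Lambda_n(\Phi')\ne0$. Every $\Phi$ in the class is a mixture of $\Phi'$, with some weight $a>0$, and another channel. Hence $\Lambda_n(\Phi)\ge a^n\Lambda_n(\Phi')\ne0$.

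Fix a positive definite state $\sigma$ with $\sigma_{12}\ne0$. For $\theta\in(0,1)$, let $U=\operatorname{diag}(e^{i\theta},1,\dots,1)$ and define

$$\Phi_\pm(X)=(1-\theta^2)U^{\pm1}XU^{\mp1}+\theta^2\operatorname{tr}(X)\sigma,\qquad\Phi_h=\frac{1+h}2\Phi_++\frac{1-h}2\Phi_-,$$

for $0\le h<1$. These channels lie in the class. Conditioning on the signs used in the first $n$ calls gives

$$(1-h)^n\Lambda_n(\Phi_0)\le\Lambda_n(\Phi_h)\le(1+h)^n\Lambda_n(\Phi_0).$$

By interruptibility, the stationary states satisfy $\|\rho_h-\rho_0\|_1\to0$ as $h\to0$, uniformly in $\theta$. But the stationarity equation gives

$$(\rho_h)_{12}=\frac{\theta^2\sigma_{12}}{1-(1-\theta^2)(\cos\theta+ih\sin\theta)}.$$

As $\theta\to0$, this tends to $2\sigma_{12}/3$ when $h=0$ and to 0 when $h=\sqrt\theta$, a contradiction. $\square$

**5. An application to rapidly mixing channels.** For a system of many qubits, any power of $d$ is prohibitive. Proposition 2 shows that it can be avoided only with prior information. We now show that bounds on $\tau$ and on the least eigenvalue of $\rho$ are enough, even when $\Phi$ remains a black box.

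We write $\rho$ as a mixture of two components: the result of an ordinary burn-in, and an expensive correction of very small weight. Göbel, Liu, Manurangsi and Pappik (2024) used a rare, expensive correction for classical chains with computable transition probabilities. Here the correction has to be built from measurements.

We use the Bernoulli factory of Huber (2016). Given $C>1$, $b\in(0,1)$ and a coin of unknown bias $p\le(1-b)/C$, it produces a coin of bias $Cp$ with at most $9.5C/b$ expected flips.

LEMMA 4. *Let $0<\eta<B/2$ be known. From i.i.d. copies of a variable $X\in[-B,B]$ with $|\mathrm EX|\le\eta$, one can generate $X'\in\{-2\eta,2\eta\}$ with $\mathrm EX'=\mathrm EX$, using $O(B^2/\eta^2)$ copies on average.*

PROOF. Put $x=\mathrm EX/B$ and $h=\eta/B$. One copy of $X$ gives a coin of bias $(1+x)/2$. Multiplying the bias by $2/(1+2h)$ takes $O(1/h)$ flips, and the complementary coin has bias $(2h-x)/(1+2h)$. Multiplying this by $(1+2h)/(4h)$ takes $O(1/h)$ flips of the new coin, and gives a bit $W$ of bias $1/2-x/(4h)\le3/4$. Take $X'=2\eta(1-2W)$. $\square$

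THEOREM 3. *Given an integer $\tau_0\ge1$ and $\lambda\in(0,1/d]$, there is a sampler that is perfect for every channel with $\tau\le\tau_0$ and $\rho\ge\lambda I$, and whose expected number of calls on these channels is $O(\tau_0\log(1/\lambda))$.*

PROOF. Put $\eta=\lambda/(12d^3)$, $\theta=\lambda/(3d)$ and $\beta=\theta^{15}$. Since $\theta^3\le\eta$, we have $\beta\le\eta^5$. Let $\Theta=\bar\Phi^m$ with $m=\tau_0\lceil\log_2(d/\eta)\rceil$, so that $\kappa(\Theta)\le\eta/d$. Because $d\le1/\lambda$, we have $m=O(\tau_0\log(1/\lambda))$. It therefore suffices to use $O(1)$ calls to $\Theta$ on average.

Let $\sigma=I/d$ and $\omega=\Theta(\sigma)$. Then $\|\omega-\rho\|\le\eta$, so $\omega\ge(3\lambda/4)I$. Let $A$ be the restriction of $\Theta$ to the traceless Hermitian matrices. Telescoping the sequence $\Theta^j(\sigma)$ gives

$$\rho=(1-\beta)\Theta^{16}(\sigma)+\beta Q,\qquad Q=\omega+\sum_{j\ge1}a_jA^j(\omega-\sigma),\tag{12}$$

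where $a_j=1$ for $j\le15$ and $a_j=1/\beta$ for $j\ge16$. We construct a classically described random state with mean $Q$, at expected cost $O(\eta^{-5})$.

Choose a Hilbert–Schmidt orthonormal basis $G_1,\dots,G_{D-1}$ of the traceless Hermitian matrices. Measuring $G_a$ on a copy of $\omega$ gives a value $y_a\in[-1,1]$. The matrix $Y=\sigma+\sum_ay_aG_a$ has mean $\omega$ and satisfies $\|Y-\sigma\|_2\le d$. Let $\bar Y$ be the average of $M=\lceil16d^2/(\eta\lambda^2)\rceil$ independent copies of $Y$. Set $Z_1=\bar Y$ if $\bar Y\ge(\lambda/2)I$, and $Z_1=\sigma$ otherwise. In either case $Z_1\ge(\lambda/2)I$.

By Chebyshev's inequality, $\Pr(Z_1\ne\bar Y)\le\eta$. So each coordinate of $\bar Y-Z_1$ lies in $[-1,1]$ and has mean of modulus at most $\eta$. Lemma 4, applied to each coordinate, gives a traceless Hermitian $Z_2$ with

$$\mathrm EZ_2=\omega-\mathrm EZ_1,\qquad\|Z_2\|_2\le2\eta d\le\lambda/6.$$

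The expected cost of $Z_1$ and $Z_2$ is $O(d^4M\eta^{-2})=O(\eta^{-5})$.

The entries $A_{ab}=\operatorname{tr}(G_a\Theta(G_b))$ have modulus at most $\eta$. Write $G_b=\frac12\|G_b\|_1(\sigma_+-\sigma_-)$ with states $\sigma_\pm$. Choose a fair random sign, measure $G_a$ on $\Theta(\sigma_\pm)$, and multiply the result by $\pm\|G_b\|_1$. This gives a variable in $[-d,d]$ with mean $A_{ab}$. By Lemma 4, at expected cost $O(d^6\eta^{-2})=O(\eta^{-5})$ we obtain a random matrix $\hat A$ with mean $A$ and $\|\hat A\|\le2\eta d^2=\theta/2$.

Draw $T$ with $\Pr(T=j)=2^{-j}$ for $j\ge1$ and, with all factors independent, put

$$Z_3=2^Ta_T\,\hat A_1\cdots\hat A_T(Y-\sigma).$$

This is a randomized telescoping estimator in the manner of Glynn and Rhee (2014), and its mean is $Q-\omega$. Since $a_j\theta^j\le\theta$ for all $j\ge1$, we always have $\|Z_3\|_2\le\theta d=\lambda/3$.

Thus $Z=Z_1+Z_2+Z_3$ is always a state, and $\mathrm EZ=Q$. With probability $1-\beta$, return $\Theta^{16}(\sigma)$. Otherwise, generate $Z$ and prepare a register in that state. By (12) the output is $\rho$, and the expected number of calls to $\Theta$ is at most $16+O(\beta\eta^{-5})=O(1)$. $\square$

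For example, suppose that the stationary state is the Gibbs state $e^{-H}/\operatorname{tr}e^{-H}$ on $n$ qubits, with $\|H\|\le h$. Then we may take $\lambda=2^{-n}e^{-2h}$, and Theorem 3 prepares this state exactly with $O(\tau_0(n+h))$ expected calls. Neither phase estimation nor a description of $H$ is needed.

## REFERENCES

Aldous, D. (1995). On simulating a Markov chain stationary distribution when transition probabilities are unknown. In *Discrete Probability and Algorithms* 1–9. Springer, New York.

Anantharam, V. and Tsoucas, P. (1989). A proof of the Markov chain tree theorem. *Statist. Probab. Lett.* **8** 189–192.

Asmussen, S., Glynn, P. W. and Thorisson, H. (1992). Stationarity detection in the initial transient problem. *ACM Trans. Model. Comput. Simul.* **2** 130–157.

Athreya, K. B. and Ney, P. (1978). A new approach to the limit theory of recurrent Markov chains. *Trans. Amer. Math. Soc.* **245** 493–501.

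Breyer, L. A. and Roberts, G. O. (2001). Catalytic perfect simulation. *Methodol. Comput. Appl. Probab.* **3** 161–177.

Fill, J. A. (1998). An interruptible algorithm for perfect sampling via Markov chains. *Ann. Appl. Probab.* **8** 131–162.

França, D. S. (2018). Perfect sampling for quantum Gibbs states. *Quantum Inf. Comput.* **18** 361–388.

Girardi, F., Mele, F. A. and Lami, L. (2025). Random purification channel made simple. Preprint.

Glynn, P. W. and Rhee, C.-H. (2014). Exact estimation for Markov chain equilibrium expectations. *J. Appl. Probab.* **51A** 377–389.

Göbel, A., Liu, J., Manurangsi, P. and Pappik, M. (2024). Perfect sampling from rapid mixing. Preprint.

Hayashi, M. (1998). Asymptotic estimation theory for a finite-dimensional pure state model. *J. Phys. A* **31** 4633–4655.

Hobert, J. P. and Robert, C. P. (2004). A mixture representation of $\pi$ with applications in Markov chain Monte Carlo and perfect sampling. *Ann. Appl. Probab.* **14** 1295–1305.

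Huber, M. (2016). Nearly optimal Bernoulli factories for linear functions. *Combin. Probab. Comput.* **25** 577–591.

Ishizaka, S. and Hiroshima, T. (2009). Quantum teleportation scheme by selecting one of multiple output ports. *Phys. Rev. A* **79** 042306.

Jiang, J., Zhang, J. and Sun, X. (2018). Quantum-to-quantum Bernoulli factory problem. *Phys. Rev. A* **97** 032303.

Kretschmann, D., Schlingemann, D. and Werner, R. F. (2008). The information-disturbance tradeoff and the continuity of Stinespring's representation. *IEEE Trans. Inform. Theory* **54** 1708–1717.

Lovász, L. and Winkler, P. (1995). Exact mixing in an unknown Markov chain. *Electron. J. Combin.* **2** R15.

Murdoch, D. J. and Green, P. J. (1998). Exact sampling from a continuous state space. *Scand. J. Statist.* **25** 483–502.

Nummelin, E. (1978). A splitting technique for Harris recurrent Markov chains. *Z. Wahrsch. Verw. Gebiete* **43** 309–318.

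Propp, J. G. and Wilson, D. B. (1998). How to get a perfectly random sample from a generic Markov chain and generate a random spanning tree of a directed graph. *J. Algorithms* **27** 170–217.

Tang, E., Wright, J. and Zhandry, M. (2025). Conjugate queries can help. Preprint.

Wilson, D. B. (2000). How to couple from the past using a read-once source of randomness. *Random Structures Algorithms* **16** 85–113.

Wolf, M. M. (2012). *Quantum Channels and Operations: Guided Tour.* Lecture notes.
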